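\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bigness of tangent bundles]
{Bigness of the tangent bundle for spherical varieties
and for torus actions of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

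\begin{abstract}
Let $X$ be a smooth projective variety acted on by a connected reductive
group. We prove that the tangent bundle of $X$ is big whenever $X$ is
spherical. For torus actions of complexity one, and more generally for
horospherical actions of complexity one, we determine all $X$ with big
tangent bundle. When the quotient curve is rational, the answer is expressed
in terms of imaginary roots of a star-shaped quiver.
\end{abstract}

\maketitle

\section{Introduction}

Unless another field is specified, all varieties and groups in this paper are
defined over~$\CC$.

Let $X$ be a smooth irreducible projective variety. Its tangent bundle $T_X$
is called \textit{big} if the algebra of symmetric tensors
\[
S(X)=\bigoplus_{k\ge0}H^0(X,\mathrm S^kT_X)=\OO(T^*X)
\]
has the maximal possible transcendence degree $2\dim X$. Equivalently, the
tautological line bundle $\OO(1)$ on the variety of lines in the fibres of
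$T^*X$ is big. No numerical characterization of this property is known in
general; we refer to \cite{BL,HLS,Liu,Mal} for the background. Many of the
known examples carry an action of a large group, which suggests the following
question.

Let $G$ be a connected reductive group acting on~$X$. The \textit{complexity}
of the action is the codimension of a general orbit of a Borel subgroup, and
$X$ is \textit{spherical} if the complexity is zero. One would like to solve
two problems:
\begin{enumerate}[label=\textup{(P\arabic*)},ref=\textup{P\arabic*}]
\item \label{P1}
determine the spherical varieties with big tangent bundle;
\item \label{P2}
do the same for varieties of complexity one.
\end{enumerate}

In problem~(\ref{P1}), bigness has so far been established for the following
classes of varieties:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item flag varieties (a consequence of~\cite{Ri});
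\item toric varieties (see~\cite{Hs});
\item spherical varieties whose open $G$-orbit is affine
(see~\cite[Theorem~1.2]{Liu});
\item spherical varieties whose open $G$-orbit is horospherical
(see~\cite[Theorem~1.2]{Liu}).
\end{enumerate}
In problem~(\ref{P2}) both answers occur, already when $G$ is a torus.
Particular cases are covered by results on projective bundles over
curves~\cite{Kim} and on Fano threefolds \cite{HLS,KKL}.

In this paper, we solve problem~(\ref{P1}) completely by showing that the
tangent bundle of every smooth projective spherical variety is big. We also
solve problem~(\ref{P2}) for all torus actions and, more generally, for all
horospherical actions. Actions of complexity one that are not horospherical
are not treated. The precise statements are Theorems~\ref{thm_sph}
and~\ref{thm_c1}. Let us describe the approach.

The use of the moment map $\mu\colon T^*X\to\mathfrak g^*$ in this circle of
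questions is due to Liu~\cite{Liu}, who looks for a polynomial on
$\mathfrak g^*$ whose pullback vanishes over a big divisor of~$X$. We study
instead the functions on the generic fibre $F$ of~$\mu$, which gives a
condition that is both necessary and sufficient. By a theorem of
Knop~\cite{Kn}, the variety $X$ is spherical exactly when general $G$-orbits
in $T^*X$ are coisotropic. This forces $F$ to be affine and settles
problem~(\ref{P1}). The argument is short and does not require $G$ to be
reductive.

Most of the paper is devoted to complexity one. Here the functions on $F$ are
sections of line bundles on a blown-up ruled surface with an effective
anticanonical divisor, and $T_X$ fails to be big exactly when a certain
subspace of the N\'eron--Severi space of this surface contains a nonzero nef
class. When the surface is rational, we detect such classes by means of a
Weyl group action. Surfaces and Weyl groups of this kind are familiar from the
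works of Looijenga~\cite{Loo}, Harbourne~\cite{Har}, Sakai~\cite{Sa}, and
Rains~\cite{Ra}, and the constructions in
\S\S\,\ref{subsec_family},\,\ref{subsec_reflections} belong to that theory.
The resulting condition on partitions is the one that occurs in the
Deligne--Simpson problem \cite{Kat,CB}.

The plan of the paper is the following. Notation is fixed
in~\S\,\ref{sect_notation}. The notions entering our theorems are collected
in~\S\,\ref{sect_prelim}, and the theorems themselves are stated
in~\S\,\ref{sect_results}. Auxiliary results on generic fibres and on surfaces
are proved in~\S\,\ref{sect_tools}. We deal with the spherical case
in~\S\,\ref{sect_sph} and with complexity one in~\S\,\ref{sect_c1}.
Consequences and examples are given in~\S\,\ref{sect_remarks}.

\section{Notation and conventions}
\label{sect_notation}

All groups are linear algebraic, and Gothic letters stand for their Lie
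algebras. Varieties are separated. The varieties denoted by $X$ and $Z$ are
smooth and irreducible.

Notation:

$\OO(V)$ is the algebra of regular functions on a variety~$V$;

$\CC(V)$ is the field of rational functions on an irreducible variety~$V$;

$L^0$ is the identity component of a group~$L$;

$L_x$ is the stabilizer of a point $x$ under an action of~$L$;

$\ord_D$ is the order of vanishing along a prime divisor~$D$;

$N^1(Y)$ is the real N\'eron--Severi space of a smooth projective surface~$Y$.

An irreducible variety $V$ over an algebraically closed field is said to be
\textit{large} if $\trdeg\OO(V)=\dim V$. This property is not affected by
extending the field. For a projective~$X$, the bundle $T_X$ is big if and only
if $T^*X$ is large.

The \textit{positive cone} of a surface $Y$ consists of all
$\gamma\in N^1(Y)$ that satisfy $\gamma^2\ge0$ and have nonnegative product
with an ample class. By the Hodge index theorem, the product of two nonzero
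classes in this cone is nonnegative, and it vanishes only if they are
proportional and isotropic. For big and nef classes and for the Zariski
decomposition we refer to~\cite{Laz}.

\section{Preliminaries}
\label{sect_prelim}

\subsection{The moment map}

Let a connected group $G$ act on~$X$, let $\mu\colon T^*X\to\mathfrak g^*$ be
the moment map, and let $M_X$ be the closure of its image. For every
$\zeta\in T^*X$ one has
\begin{equation} \label{eqn_dmu}
\operatorname{Ker}d_\zeta\mu=(\mathfrak g\zeta)^\angle,\qquad
\operatorname{Im}d_\zeta\mu=\mathfrak g_\zeta^\perp,
\end{equation}
where $\angle$ denotes the orthogonal complement for the symplectic form. The
action on $T^*X$ is called \textit{coisotropic} if
$(\mathfrak g\zeta)^\angle\subset\mathfrak g\zeta$ for general~$\zeta$.

\begin{theorem}[{\cite[Satz~7.1]{Kn}, see also~\cite[\S\,8]{Tim}}]
\label{thm_Knop}
For a connected reductive group~$G$, a $G$-variety $X$ is spherical if and
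only if the action of $G$ on $T^*X$ is coisotropic.
\end{theorem}

\subsection{Horospherical varieties of complexity one}
\label{subsec_data}

Let $G$ be connected reductive with a Borel subgroup~$B$. A $G$-variety $X$ is
\textit{horospherical} if the stabilizer of a general point contains a maximal
unipotent subgroup of~$G$. When $G$ is a torus, this condition is empty. By
\cite[\S\,2]{Kn} or \cite[\S\,7]{Tim}, a horospherical variety contains a
$G$-stable open subset
\begin{equation} \label{eqn_open}
G/H\times V,
\end{equation}
where $G$ acts trivially on~$V$, the normalizer $P$ of $H$ is parabolic, and
$P/H$ is a torus. The complexity equals $\dim V$.

Assume that $\dim V=1$. Let $C$ be the smooth projective curve birational
to~$V$ and let $g$ be its genus, so that $\CC(X)^B=\CC(X)^G=\CC(C)$. Let
$\Lambda$ be the lattice of weights of $B$-semi-invariant rational functions
on~$X$. We fix a homomorphism $\chi\mapsto f_\chi$ from $\Lambda$ to
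$\CC(X)^\times$ such that $f_\chi$ has weight~$\chi$.

A $G$-stable prime divisor $D\subset X$ is called \textit{vertical} if
$\ord_D$ is nontrivial on $\CC(C)^\times$ and \textit{horizontal} otherwise. A
vertical divisor determines a point $p\in C$, an integer $m_D\ge1$, and a
vector $v_D\in\Lambda^*$ by the formula
\[
\ord_D(\varphi f_\chi)=m_D\ord_p\varphi+\langle v_D,\chi\rangle,
\qquad\varphi\in\CC(C)^\times,\ \chi\in\Lambda.
\]
Let $\DD_p$ be the finite set of vertical divisors corresponding to~$p$. For
all but finitely many~$p$, it consists of one divisor, which has $m_D=1$ and
$v_D=0$. The remaining points of $C$ are called \textit{special}.

If $X$ is projective then all the sets $\DD_p$ are nonempty. Indeed, a
nonconstant function on $C$ whose only pole is $p$ must have a pole on~$X$.

\subsection{Imaginary tuples of partitions}
\label{subsec_tuples}

Let $\pi=(\pi_p)$ be a finite nonempty tuple of partitions of the same integer
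$n\ge1$; zero parts are allowed. Let $\pi_{p,1}$ be the largest part
of~$\pi_p$ and put
\[
d(\pi)=2n-\sum_p(n-\pi_{p,1}).
\]
Consider the following algorithm.
\begin{enumerate}[label=\textup{\arabic*)}]
\item If $d(\pi)\le0$ then stop.
\item Subtract $d(\pi)$ from $n$ and from each $\pi_{p,1}$. If a negative part
appears then stop.
\item Reorder the parts and return to the first step.
\end{enumerate}
The subtraction in step~2 is an involutive linear transformation, so it never
produces the zero tuple. Thus $n$ decreases and remains positive as long as
the algorithm runs. We say that $\pi$ is \textit{imaginary} if the algorithm
stops at step~1. Adding one-part partitions $(n)$ to the tuple does not affect
this property.

\begin{remark}
Attach to $\pi$ the dimension vector of a star-shaped quiver that has $n$ at
the centre and $n-\pi_{p,1}$, $n-\pi_{p,1}-\pi_{p,2},\ldots$ along the $p$th
leg. Steps~2 and~3 are then simple reflections, and $\pi$ is imaginary exactly
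when this vector is an imaginary root in the sense of Kac~\cite{Kac}. The same
algorithm appears in \cite{Kat,CB}. Our proofs use only the definition above.
\end{remark}

\section{Statement of the main results}
\label{sect_results}

\subsection{The spherical case}

\begin{theorem} \label{thm_sph}
Let $X$ be a smooth irreducible variety with an action of a connected linear
algebraic group~$G$. Suppose that the action on $T^*X$ is coisotropic. Then
$\CC(T^*X)$ is the field of fractions of $\OO(T^*X)$. In particular, $T_X$ is
big in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is a smooth projective spherical variety;
\item $X$ is a smooth projective $(L\times L)$-equivariant compactification of
a connected linear algebraic group~$L$.
\end{enumerate}
\end{theorem}

For commutative~$L$, part~(b) is contained in \cite[Theorem~1.2]{Liu}.
Theorem~\ref{thm_sph} is proved in~\S\,\ref{sect_sph}.

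\subsection{The case of complexity one}

We use the notation of~\S\,\ref{subsec_data}. A \textit{relation} on $X$ is a
family $(a_D)$ of nonnegative integers, indexed by the vertical divisors, such
that for some $n\ge1$
\begin{equation} \label{eqn_relation}
\sum_{D\in\DD_p}m_Da_D=n\quad\text{for all }p\in C,
\qquad\sum_Da_Dv_D=0.
\end{equation}
Since principal divisors on $C$ have degree zero, this notion does not depend
on the choice of the functions~$f_\chi$. Let $\pi_p$ be the partition of $n$
to which each $D\in\DD_p$ contributes $m_D$ parts equal to~$a_D$. The
\textit{type} of the relation is the tuple $(\pi_p)$, where $p$ runs over any
finite nonempty set containing the special points.

\begin{theorem} \label{thm_c1}
Let $X$ be a smooth projective horospherical $G$-variety of complexity one,
for instance, a smooth projective variety with a torus action of complexity
one.
\begin{enumerate}[label=\textup{(\alph*)}]
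\item If $g\ge1$ then $T_X$ is big if and only if there are no relations
on~$X$.
\item If $g=0$ then $T_X$ is big if and only if there are no relations of
imaginary type on~$X$.
\end{enumerate}
\end{theorem}

In particular, the answer does not depend on the position of the special
points on~$C$. Put
\[
k_p=\sum_{D\in\DD_p}m_D,\qquad
Q_X=\sum_{p\in C}\conv\lbrace v_D/m_D\mid D\in\DD_p\rbrace,
\]
where the second sum is a Minkowski sum of polytopes.

\begin{corollary} \label{crl_polytope}
In the situation of Theorem~\textup{\ref{thm_c1}}, the following assertions
hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0\notin Q_X$ then $T_X$ is big. For $g\ge1$ the converse is also
true.
\item If $g=0$ and $\sum_p(1-1/k_p)<2$ then $T_X$ is big.
\end{enumerate}
\end{corollary}

By Theorem~\ref{thm_sph}, bigness survives all equivariant blow-ups of a
spherical variety. This never happens for a torus action of complexity one.

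\begin{corollary} \label{crl_blowup}
Let $X$ be a smooth projective variety of dimension at least~$2$ with a torus
action of complexity one. Then there is an equivariant birational morphism
$X'\to X$ such that $X'$ is smooth and projective and $T_{X'}$ is not big.
\end{corollary}

Theorem~\ref{thm_c1} is proved in~\S\,\ref{sect_c1} and the corollaries
in~\S\,\ref{subsec_corollaries}.

\section{Main tools}
\label{sect_tools}

\subsection{The generic fibre of the moment map}
\label{subsec_fibre}

Let a connected group $G$ act on~$X$. Let $\KK$ be an algebraic closure of
$\CC(M_X)$ and put $F_X=T^*X\times_{M_X}\operatorname{Spec}\KK$. By generic
smoothness, $F_X$ is smooth over~$\KK$. Its connected components are Galois
conjugate.

\begin{lemma} \label{lemma_fibre}
The variety $T^*X$ is large if and only if a component of $F_X$ is large. If
$F_X$ is affine then $\CC(T^*X)$ is the field of fractions of $\OO(T^*X)$.
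\end{lemma}

\begin{proof}
Let $F_0$ be the fibre of $\mu$ over the generic point of~$M_X$. As $M_X$ is
affine, flat base change gives
\[
\OO(F_0)=\OO(T^*X)\otimes_{\OO(M_X)}\CC(M_X),\qquad
\OO(F_X)=\OO(F_0)\otimes_{\CC(M_X)}\KK.
\]
Thus $\OO(F_0)$ is a localization of $\OO(T^*X)$, and for a component $F$ of
$F_X$ the ring $\OO(F)$ is an integral extension of $\OO(F_0)$. Therefore
\[
\trdeg_\CC\OO(T^*X)=\dim M_X+\trdeg_\KK\OO(F),
\]
which proves the first claim. If $F_X$ is affine then so is~$F_0$, whose
function field is $\CC(T^*X)$.
\end{proof}

\subsection{Reduction to torus actions}

\begin{proposition} \label{prop_reduction}
Let $X$ be as in Theorem~\textup{\ref{thm_c1}}. There is a smooth variety $Z$
with an effective torus action of complexity one such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ and $Z$ have the same data $C,\Lambda,\DD_p,m_D,v_D$;
\item $T_X$ is big if and only if $T^*Z$ is large.
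\end{enumerate}
\end{proposition}

\begin{proof}
In the notation of~(\ref{eqn_open}), put $T=P/H$ and let $\overline Z$ be the
closure of $T\times V$ in~$X$. The group $P$ acts on $\overline Z$
through~$T$, and the morphism $G\times_P\overline Z\to X$ is proper and
birational. Hence it is an isomorphism over a $G$-stable open subset $X'$ whose
complement has codimension at least~$2$. We have $S(X)=\OO(T^*X')$ and
$X'\simeq G\times_PZ$ for a smooth $T$-stable open subset
$Z\subset\overline Z$.

We may assume that $BP$ is open in~$G$. Then $BZ$ is the product of $Z$ and
the unipotent radical of the parabolic subgroup opposite to $P$ that
contains~$B$. Restriction to $Z$ identifies $B$-semi-invariant functions with
$T$-semi-invariant ones and $G$-stable prime divisors with $T$-stable ones,
and it preserves orders of vanishing. This proves~(a).

Let $\mu_T$ be the moment map of~$Z$, with values in
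$\mathfrak t^*=(\mathfrak p/\mathfrak h)^*$. Then
\[
T^*X'=G\times_P\lbrace(\eta,\zeta)\in\mathfrak h^\perp\times T^*Z
\mid\eta|_{\mathfrak p}=\mu_T(\zeta)\rbrace,
\]
and the moment map of $X'$ is the composition
$T^*X'\to G\times_P\mathfrak h^\perp\to\mathfrak g^*$. The fibres of the first
map are those of~$\mu_T$. Identify $\mathfrak g^*$ with~$\mathfrak g$. As
$\mathfrak h\supset[\mathfrak p,\mathfrak p]$, the nilpotent elements of
$\mathfrak h^\perp$ form the nilradical of~$\mathfrak p$. By~\cite{Ri}, a
general element of this nilradical lies in only finitely many of its
conjugates. So the second map has a nonempty finite fibre, and hence it is
generically finite onto its image. It follows that $F_{X'}$ is a finite
disjoint union of copies of~$F_Z$, up to field extension. Now~(b) follows from
Lemma~\ref{lemma_fibre}.
\end{proof}

\subsection{Big and nef classes in rational subspaces}

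\begin{lemma} \label{lemma_duality}
Let $Y$ be a smooth projective surface on which the self-intersections of
irreducible curves are bounded below. Suppose that a rational subspace
$W\subset N^1(Y)$ contains no big class. Then $W^\perp$ contains a nonzero
integral nef class.
\end{lemma}

\begin{proof}
The big cone is open and convex, so it can be separated from $W$ by a
hyperplane. This gives a nonzero real nef class $\gamma\in W^\perp$. Let
$U\subset W^\perp$ be the smallest rational subspace containing~$\gamma$. By
minimality, every curve orthogonal to $\gamma$ is orthogonal to~$U$.

If $U\subset\gamma^\perp$ then $\gamma$ spans the radical of~$U$, which is
rational, and we are done. Otherwise choose a closed ball $\Omega\subset U$
with nonempty interior on which the function $x\mapsto x\cdot\gamma$ is
positive. It suffices to show that $\gamma+\varepsilon\Omega$ consists of nef
classes for small $\varepsilon>0$. Note that for such $\varepsilon$ this set
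lies in the positive cone.

Assume the contrary. Then there are $\varepsilon_i\to0$, $x_i\in\Omega$, and
irreducible curves $R_i$ such that $R_i^2<0$ and
$(\gamma+\varepsilon_ix_i)\cdot R_i<0$. The curves $R_i$ are not orthogonal
to~$U$, so
\begin{equation} \label{eqn_Ri}
0<\gamma\cdot R_i<-\varepsilon_i\,x_i\cdot R_i.
\end{equation}
Hence no class occurs infinitely often among the~$R_i$, and $\|R_i\|\to\infty$
for any norm on $N^1(Y)$. Passing to a subsequence, we may assume that
$R_i/\|R_i\|$ tends to a class~$\rho$. As the numbers $R_i^2$ are bounded,
$\rho$ is an isotropic class in the positive cone. By~(\ref{eqn_Ri}) we have
$\gamma\cdot\rho=0$, so $\rho$ is a positive multiple of~$\gamma$. But then
$x_i\cdot R_i>0$ for large~$i$, which contradicts~(\ref{eqn_Ri}).
\end{proof}

\subsection{A family of surfaces}
\label{subsec_family}

Until the end of~\S\,\ref{sect_tools}, the ground field is an algebraically
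closed field $\KK$ of characteristic zero. Fix a smooth projective curve $C$
of genus~$g$, a set $\Pi\subset C$ of $s\ge1$ points, and integers $k_p\ge1$
for $p\in\Pi$.

Let $Y_0$ be the ruled surface obtained by adding the section at infinity
$\Sigma$ to the total space of the line bundle $\Omega^1_C(\Pi)$. If $z$ is a
local parameter at $p\in\Pi$, we write elements of this bundle near $p$ as
$\theta\,dz/z$. On the fibre over $p$ the coordinate $\theta$ is the residue.

Choose elements $\theta_{p,i}\in\KK$ for $p\in\Pi$ and $1\le i\le k_p$. For
each $p$ and for $i=1,\ldots,k_p$ in turn, blow up the point
$\theta=\theta_{p,i}$ on the current strict transform of the fibre over~$p$.
The resulting surfaces $Y(\theta)$ form a smooth projective family over the
affine space with coordinates~$\theta_{p,i}$.

Let $\Phi_p\subset Y(\theta)$ be the strict transform of the fibre over~$p$
and put $\Delta=\Sigma\cup\bigcup_p\Phi_p$. Let $h$, $\ell$, and $e_{p,i}$ be
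the classes of the total transforms of the zero section, of a fibre, and of
the exceptional curves. They form a basis of $N^1(Y(\theta))$, and
\[
h^2=2g-2+s,\qquad h\cdot\ell=1,\qquad e_{p,i}^2=-1,
\]
all other products being zero. The class $\ell$ is nef, and numerically
\[
\Sigma=h-(2g-2+s)\ell,\qquad\Phi_p=\ell-\sum_ie_{p,i}.
\]
Computing the divisor of the canonical symplectic form $d\theta\wedge dz/z$,
we get
\begin{equation} \label{eqn_K}
K_{Y(\theta)}=-2\Sigma-\sum_p\Phi_p.
\end{equation}
Thus an irreducible curve $R\not\subset\Delta$ satisfies
$K_{Y(\theta)}\cdot R\le0$, with equality only if $R\cap\Delta=\varnothing$.
The adjunction formula now gives the following.

\begin{lemma} \label{lemma_negative}
An irreducible curve $R\not\subset\Delta$ with $R^2<0$ is smooth and rational.
It is either a $(-1)$-curve or a $(-2)$-curve disjoint from~$\Delta$. \qed
\end{lemma}

Given a tuple $\pi=(\pi_p)_{p\in\Pi}$ of partitions of $n\ge1$, where $\pi_p$
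has parts $\pi_{p,1},\ldots,\pi_{p,k_p}$ listed in any order, we put
\[
\gamma_\pi=nh-\sum_{p,i}\pi_{p,i}e_{p,i}.
\]
This class is orthogonal to all components of~$\Delta$, and
\begin{equation} \label{eqn_square}
\gamma_\pi\cdot\ell=n,\qquad
\gamma_\pi^2=(2g-2)n^2+\sum_p\Bigl(n^2-\sum_i\pi_{p,i}^2\Bigr).
\end{equation}

\subsection{Reflections in the rational case}
\label{subsec_reflections}

Suppose now that $g=0$. We identify the Picard groups of all the surfaces
$Y(\theta)$ by means of the above basis. Let $\EE$ be the set of classes that
are effective on every~$Y(\theta)$. By semicontinuity, it is enough to check
this for a dense set of parameters~$\theta$.

\begin{lemma} \label{lemma_RR}
If an integral class $e$ satisfies $e^2=K_{Y(\theta)}\cdot e=-1$ and
$e\cdot\ell\ge0$ then $e\in\EE$.
\end{lemma}

\begin{proof}
The Euler characteristic of $e$ equals~$1$. Since
$(K_{Y(\theta)}-e)\cdot\ell<0$, Serre duality shows that the second cohomology
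vanishes.
\end{proof}

We call the classes
\[
\alpha_0=h-\sum_pe_{p,1},\qquad
\alpha_{p,i}=e_{p,i}-e_{p,i+1}\quad(1\le i<k_p)
\]
\textit{simple roots}. Each simple root $\alpha$ has $\alpha^2=-2$ and defines
a \textit{simple reflection} $x\mapsto x+(x\cdot\alpha)\alpha$.

\begin{lemma} \label{lemma_invariance}
The set $\EE$ is stable under the simple reflections.
\end{lemma}

\begin{proof}
For $\alpha_{p,i}$ it suffices to interchange $\theta_{p,i}$ and
$\theta_{p,i+1}$ when all parameters are distinct.

To treat~$\alpha_0$, assume that $\sum_p\theta_{p,1}\ne0$. Let $Y_1$ be the
blow-up of $Y_0$ at the $s$ points~$\theta_{p,1}$. On $Y_1$ the curves
$\Phi_p$ are $(-1)$-curves. Contracting them, we obtain a Hirzebruch surface
$Y_2$ on which the section $\Sigma$ has self-intersection $(2-s)+s=2$. So
either $Y_2\simeq\PP^1\times\PP^1$ or $Y_2$ has a section disjoint
from~$\Sigma$. Such a section would give a logarithmic form on $\PP^1$ with
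residues~$\theta_{p,1}$, contrary to the residue theorem.

Hence we may identify $Y_2$ with $\PP^1\times\PP^1$ so that $\Sigma$ is the
diagonal. The surface $Y_1$ is the blow-up of $Y_2$ at $s$ points of the
diagonal. Therefore the interchange of the factors lifts to an automorphism
$\iota$ of $Y_1$ that preserves $\Sigma$ and every~$\Phi_p$. Let $\ell'$ be
the class of the second ruling. On $Y_1$ we have
$\ell+\ell'=\Sigma+\sum_p\Phi_p$, whence $\ell'-\ell=\alpha_0$. Thus $\iota$
acts on the Picard group of $Y_1$ as the reflection in~$\alpha_0$.

The automorphism $\iota$ moves the remaining points $\theta_{p,i}$ ($i\ge2$)
along $\Phi_p\setminus\Sigma$. So it lifts to an isomorphism
$Y(\theta)\simeq Y(\theta')$ for some~$\theta'$, and this isomorphism induces
the reflection in~$\alpha_0$. Consequently, the reflection of any class in
$\EE$ is effective on~$Y(\theta)$.
\end{proof}

\begin{proposition} \label{prop_imaginary}
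The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the tuple $\pi$ is imaginary;
\item $\gamma_\pi\cdot e\ge0$ for all $e\in\EE$.
\end{enumerate}
Moreover, under these conditions one has $\gamma_\pi^2\ge0$.
\end{proposition}

\begin{proof}
The reflections in the $\alpha_{p,i}$ reorder the parts of~$\pi$. If the parts
are nonincreasing then $\gamma_\pi\cdot\alpha_0=-d(\pi)$, and the reflection
in $\alpha_0$ is step~2 of the algorithm in~\S\,\ref{subsec_tuples}. By
Lemma~\ref{lemma_invariance}, condition~(2) is invariant under all these
reflections.

Assume~(2). As $e_{p,i}\in\EE$ and $\gamma_\pi\cdot e_{p,i}=\pi_{p,i}$, the
algorithm never produces a negative part. This gives~(1).

Assume~(1). We may suppose that the parts are nonincreasing and $d(\pi)\le0$.
Then $\gamma_\pi\cdot\alpha\ge0$ for all simple roots~$\alpha$. In addition,
\begin{equation} \label{eqn_expansion}
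\gamma_\pi=n\alpha_0+\sum_{p,i}(n-\pi_{p,1}-\ldots-\pi_{p,i})\alpha_{p,i}
\end{equation}
is a nonnegative combination of simple roots, so $\gamma_\pi^2\ge0$.

Take $e\in\EE$. While there is a simple root $\alpha$ with $e\cdot\alpha<0$,
replace $e$ by $e+(e\cdot\alpha)\alpha\in\EE$. This does not increase
$\gamma_\pi\cdot e$. The process terminates: a step with $\alpha_0$ decreases
the nonnegative integer $e\cdot\ell$, whereas the other steps preserve it and
merely sort the coordinates. At the end $e\cdot\alpha\ge0$ for all simple
roots, and so $\gamma_\pi\cdot e\ge0$ by~(\ref{eqn_expansion}). Hence the same
inequality holds for the original~$e$.
\end{proof}

\section{Proof in the spherical case}
\label{sect_sph}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_sph}}]
By Lemma~\ref{lemma_fibre}, for the first claim it suffices to show that $F_X$
is affine. Choose a smooth dense open subset $M^\circ\subset M_X$ over which
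the morphism $\mu\colon T^*X\to M_X$ is smooth. By~(\ref{eqn_dmu}), for
\textit{every} $\zeta\in\mu^{-1}(M^\circ)$ we have
\begin{equation} \label{eqn_stabilizer}
\mathfrak g_\zeta=(T_{\mu(\zeta)}M_X)^\perp.
\end{equation}
In particular, $\dim\mathfrak g\zeta$ is constant on $\mu^{-1}(M^\circ)$. The
inclusion $(\mathfrak g\zeta)^\angle\subset\mathfrak g\zeta$ is therefore a
closed condition on this set, and so it holds at all its points.

Extend the ground field to~$\KK$. Then $F_X=\mu^{-1}(\eta)$ for a point
$\eta\in M^\circ(\KK)$. Put $A=(G_\eta)^0$. For every $\zeta\in F_X$, the
tangent space $T_\zeta F_X=(\mathfrak g\zeta)^\angle$ is contained
in~$\mathfrak g\zeta$. As $\mu$ is equivariant, it equals $\mathfrak a\zeta$.
Thus all $A$-orbits in $F_X$ are open, that is, they are the connected
components of~$F_X$.

By~(\ref{eqn_stabilizer}), the subalgebra
$\mathfrak a_\zeta=\mathfrak g_\zeta$ is $A$-stable. Hence $(A_\zeta)^0$ is
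normal in~$A$, and the orbit $A\zeta$ is the quotient of the linear algebraic
group $A/(A_\zeta)^0$ by a finite subgroup. So this orbit is affine, and so
is~$F_X$.

Part~(a) now follows from Theorem~\ref{thm_Knop}. For part~(b), note that the
tangent spaces to the orbits of the left and right actions of $L$ on $T^*L$
are symplectic orthogonal complements of each other. Hence their sum is
coisotropic.
\end{proof}

\section{Proof in the case of complexity one}
\label{sect_c1}

\subsection{Preliminary remarks}

Let $X$ be as in Theorem~\ref{thm_c1}. Let $Z$ be the variety provided by
Proposition~\ref{prop_reduction}, let $T$ be the torus acting on it, and put
$r=\dim T$. Then $\Lambda$ is the character lattice of~$T$ and $\dim Z=r+1$.

The functions $f_\chi$ and the field $\CC(C)$ define an equivariant birational
map $Z\dashrightarrow T\times C$. Choose a finite nonempty set $\Pi\subset C$
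containing the special points such that this map identifies
$T\times(C\setminus\Pi)$ with an open subset $Z^\circ\subset Z$. Put
$\DD=\bigcup_{p\in\Pi}\DD_p$. The prime divisors in $Z\setminus Z^\circ$ are
the horizontal ones and those in~$\DD$.

If $D$ is a $T$-stable prime divisor then the subspaces
$\lbrace\ord_D\ge c\rbrace$ of $\CC(Z)$ are $T$-stable. So the order along $D$
of a sum of semi-invariants with distinct weights is the minimum of their
orders. Every rational function is a quotient of two such sums. This has two
consequences:
\begin{itemize}
\item the orders of semi-invariants along $D$ generate~$\ZZ$;
\item for a fixed~$p$, the vectors $v_D/m_D$ with $D\in\DD_p$ are pairwise
distinct, since distinct prime divisors define nonproportional valuations.
\end{itemize}

Extend the map $\chi\mapsto d\log f_\chi$ by linearity to
$\mathfrak t^*=\Lambda\otimes\CC$. A covector on $Z^\circ$ has a unique
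expression
\begin{equation} \label{eqn_covector}
\omega+d\log f_\lambda,\qquad\omega\in T^*(C\setminus\Pi),\
\lambda\in\mathfrak t^*,
\end{equation}
and, with a suitable choice of sign, its moment is~$\lambda$.

From now on we work over the algebraic closure $\KK$ of $\CC(\mathfrak t^*)$,
and $\lambda\in\Lambda\otimes\KK$ is the generic point. It has the property
\begin{equation} \label{eqn_generic}
\langle v,\lambda\rangle\ne0\quad\text{for all nonzero }
v\in\Lambda^*\otimes\QQ.
\end{equation}
Put $F=F_Z$. By~(\ref{eqn_generic}), the image of $F$ in $Z$ is the open set
of points with finite stabilizer, and $F$ is a bundle of affine lines over
this set. In particular, $F$ is irreducible of dimension $r+2$. By
Proposition~\ref{prop_reduction} and Lemma~\ref{lemma_fibre},
\begin{equation} \label{eqn_big_large}
T_X\text{ is big}\quad\Longleftrightarrow\quad F\text{ is large}.
\end{equation}

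Formula~(\ref{eqn_covector}) identifies the part $F^\circ$ of $F$ lying over
$Z^\circ$ with $T\times T^*(C\setminus\Pi)$. A horizontal divisor has dimension
$r$ and carries a nonconstant $T$-invariant rational function, so all its
points have infinite stabilizers. Hence the divisorial components of
$F\setminus F^\circ$ lie over the divisors in~$\DD$.

\subsection{Divisors on the generic fibre}

For $D\in\DD_p$ with $p\in\Pi$, put
\[
\theta_D=-\langle v_D,\lambda\rangle/m_D.
\]
For a fixed~$p$, these elements of $\KK$ are pairwise distinct
by~(\ref{eqn_generic}). Let $z\in\CC(C)$ be a local parameter at~$p$, write
$\omega=\theta\,dz/z$, and put $\tau=\theta-\theta_D$.

\begin{lemma} \label{lemma_valuation}
The preimage $F_D$ of $D$ in $F$ is a prime divisor. The functions $z$ and
$\tau$ vanish along it with orders $m_D$ and~$1$, respectively, and the
restriction of $z/\tau^{m_D}$ to $F_D$ is nonconstant.
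\end{lemma}

\begin{proof}
The functions $z^af_\chi$ form a lattice of rank $r+1$, which is mapped onto
$\ZZ$ by~$\ord_D$. Choose a basis $w,u_1,\ldots,u_r$ of this lattice with
$\ord_Dw=1$ and $\ord_Du_i=0$. Since $\ord_Dz\ne0$, the weights of
$u_1,\ldots,u_r$ are linearly independent. So the restrictions of the $u_i$ to
$D$ are algebraically independent, and $w,u_1,\ldots,u_r$ are \'etale
coordinates at a general point of~$D$.

Write a covector as $\xi\,dw+\sum_ic_i\,du_i/u_i$. The condition that its
moment equals $\lambda$ expresses each $c_i$ as an affine function of~$w\xi$.
Therefore $w,u_1,\ldots,u_r,\xi$ are \'etale coordinates on $F$ at a general
point of the prime divisor $F_D=\lbrace w=0\rbrace$. Comparing the
coefficients of $dw/w$ with those in~(\ref{eqn_covector}), we obtain
\[
w\xi=m_D\theta+\langle v_D,\lambda\rangle=m_D\tau.
\]
Since $z$ is the product of $w^{m_D}$ and a Laurent monomial in the~$u_i$, the
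lemma follows.
\end{proof}

\subsection{Passage to a surface}

Let $Y$ be the surface $Y(\theta)$ of~\S\,\ref{subsec_family} for which
$k_p=\sum_{D\in\DD_p}m_D$ and the list $\theta_{p,1},\ldots,\theta_{p,k_p}$
consists of the elements~$\theta_D$, each repeated $m_D$ times. Let
$E_{D,1},\ldots,E_{D,m_D}$ be the irreducible exceptional curves over the
point~$\theta_D$, in the order of their appearance. Let $e_{D,j}$ be the
corresponding basis classes.

The curves $E_{D,j}$ with $j<m_D$ will be called \textit{inner}. They have
classes $e_{D,j}-e_{D,j+1}$, they are disjoint from~$\Delta$, and their
intersection matrix is negative definite. The last curve $E_D=E_{D,m_D}$ has
class~$e_{D,m_D}$. The complement of $T^*(C\setminus\Pi)$ in $Y$ is the union
of $\Delta$ and all the curves~$E_{D,j}$.

After the $j$th blow-up over~$\theta_D$, the functions $\tau$ and $z/\tau^j$
are local coordinates in which $E_{D,j}$ is given by $\tau=0$. Hence
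Lemma~\ref{lemma_valuation} shows that $\ord_{F_D}$ restricts to $\ord_{E_D}$
on $\KK(Y)$. As $F$ is smooth, we conclude that the regular functions of
weight $\chi$ on $F$ are the products $\varphi f_\chi$ with
\begin{equation} \label{eqn_regular}
\varphi\in\OO(T^*(C\setminus\Pi)),\qquad
\ord_{E_D}\varphi+\langle v_D,\chi\rangle\ge0\quad\text{for all }D\in\DD.
\end{equation}

Put $G_D=\sum_jjE_{D,j}$. This divisor has class $\sum_je_{D,j}$, and the
fibre of $Y$ over $p$ equals $\Phi_p+\sum_{D\in\DD_p}G_D$. For
$\chi\in\Lambda\otimes\QQ$ put
\[
L_\chi=\sum_{D\in\DD}\frac{\langle v_D,\chi\rangle}{m_D}\,G_D.
\]
The coefficient of $E_D$ in $L_\chi$ is $\langle v_D,\chi\rangle$. Let
$W_0\subset N^1(Y)$ be spanned by all the $L_\chi$ and the components
of~$\Delta$. Let $W$ be spanned by $W_0$ and the inner curves.

\begin{lemma} \label{lemma_period}
Every irreducible curve $R\subset Y$ disjoint from $\Delta$ is orthogonal
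to~$W_0$.
\end{lemma}

\begin{proof}
If $R$ lies in a fibre then it is inner, and so $R\cdot G_D=0$ for all~$D$.
Otherwise pull the tautological form $\omega$ back to the normalization
of~$R$. The result is regular outside the preimage of~$\Pi$. A point $x$ over
$p\in\Pi$ is mapped to exactly one~$G_D$, and the residue at $x$ equals
$\theta_D\ord_xz$. For a fixed~$D$, the numbers $\ord_xz$ add up to
$R\cdot G_D$. So the residue theorem gives $\sum_D\theta_D(R\cdot G_D)=0$.
By~(\ref{eqn_generic}) this implies $\sum_D(R\cdot G_D)v_D/m_D=0$, that is,
$R\cdot L_\chi=0$ for all~$\chi$.
\end{proof}

\begin{proposition} \label{prop_W}
The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $T_X$ is big;
\item $W$ contains a big class;
\item $W_0$ contains a big class.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\KK_0\subset\KK(Y)$ be the field of quotients of regular semi-invariants
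on $F$ with equal weights. The transcendence degree of $\OO(F)$ is the sum of
$\trdeg\KK_0$ and the rank of the group generated by the weights of $\OO(F)$.
By~(\ref{eqn_big_large}), condition~(1) means that these summands equal $2$
and~$r$.

Assume~(1). Reducing to a common denominator, we find functions
$\varphi_0,\varphi_1,\varphi_2$ that satisfy~(\ref{eqn_regular}) for the same
$\chi$ and have algebraically independent ratios $\varphi_1/\varphi_0$,
$\varphi_2/\varphi_0$. They are sections of $L_\chi+\Gamma$ for a suitable
$\QQ$-divisor $\Gamma$ supported on $\Delta$ and the inner curves. Hence
$L_\chi+\Gamma$ is big, which gives~(2).

Assume~(2). As bigness is an open condition, some $\QQ$-divisor
$L_\chi+\Gamma$ with $\Gamma$ as above is big, and it stays big under small
changes of~$\chi$. The sections of its $k$th multiple
satisfy~(\ref{eqn_regular}) with $k\chi$ in place of~$\chi$. Taking $k$
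sufficiently divisible, we see that $\trdeg\KK_0=2$ and that the weights of
$\OO(F)$ span $\Lambda\otimes\QQ$. This gives~(1).

It remains to deduce~(3) from~(2). Choose a big integral divisor $L+\Gamma$,
where the class of $L$ lies in $W_0$ and $\Gamma$ is supported on the inner
curves. For $N\in|k(L+\Gamma)|$, write $N-k\Gamma=N_+-N_-$ with effective
$N_\pm$ having no common components. Then $N_-$ is supported on the inner
curves, so Lemma~\ref{lemma_period} yields
\[
0=kL\cdot N_-=N_+\cdot N_--N_-^2.
\]
By negative definiteness, $N_-=0$. Thus every section of $k(L+\Gamma)$ is a
section of~$kL$, and $L$ is big.
\end{proof}

\subsection{Completion of the proof}

We first describe~$W^\perp$. A class is orthogonal to $\Sigma$ and to the
inner curves if and only if it has the form
\[
\gamma=nh-\sum_{D\in\DD}a_D\sum_je_{D,j}.
\]
For such a class we have
\[
\gamma\cdot E_D=a_D,\qquad
\gamma\cdot\Phi_p=n-\sum_{D\in\DD_p}m_Da_D,\qquad
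\gamma\cdot L_\chi=\sum_{D\in\DD}a_D\langle v_D,\chi\rangle.
\]
Comparing with~(\ref{eqn_relation}), we see that relations on $X$ correspond
bijectively to nonzero integral classes $\gamma\in W^\perp$ with
$\gamma\cdot E_D\ge0$ for all $D\in\DD$. If the relation has type $\pi$ then
$\gamma=\gamma_\pi$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm_c1}}]
Suppose that $T_X$ is not big. By Proposition~\ref{prop_W}, the space $W$
contains no big class. Lemma~\ref{lemma_negative} allows us to apply
Lemma~\ref{lemma_duality}, so $W^\perp$ contains a nonzero integral nef
class~$\gamma$. It corresponds to a relation. If $g=0$ then every class in
$\EE$ is effective on~$Y$, and so the type of this relation is imaginary by
Proposition~\ref{prop_imaginary}.

Conversely, let $\gamma\in W^\perp$ correspond to a relation, which is assumed
to be of imaginary type if $g=0$. We have $\gamma^2\ge0$; this follows
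from~(\ref{eqn_square}) for $g\ge1$ and from Proposition~\ref{prop_imaginary}
for $g=0$. As $\gamma\cdot\ell>0$, the class $\gamma$ lies in the positive
cone. We must show that $W_0$ contains no big class.

\textit{Case}~1: $g\ge1$. We claim that $\gamma$ is nef. It suffices to check
that $\gamma\cdot R\ge0$ for irreducible curves $R\not\subset\Delta$ with
$R^2<0$. Such a curve is rational by Lemma~\ref{lemma_negative}, so it lies in
a fibre and is one of the~$E_{D,j}$. For these curves the inequality holds by
construction. A nonzero nef class has positive product with every big class,
so we are done.

\textit{Case}~2: $g=0$. Now $\gamma$ need not be nef. Assume that $L\in W_0$
is a big rational class and let $L=L^++N$ be its Zariski decomposition. Thus
$L^+$ is nef with $(L^+)^2>0$, the divisor $N$ is effective, and the
components of $N$ are orthogonal to $L^+$ and have a negative definite
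intersection matrix. In particular, $\gamma\cdot L^+>0$.

By Lemma~\ref{lemma_negative}, the components of $N$ not contained in $\Delta$
are $(-1)$-curves and $(-2)$-curves disjoint from~$\Delta$. Let
$R_1,\ldots,R_k$ be the latter. They form a system of simple roots of a finite
reflection group $\mathcal W$ acting on the Picard group of~$Y$. This group
fixes $L^+$, the components of~$\Delta$, and hence~$K_Y$. By
Lemma~\ref{lemma_period}, it also fixes~$L$. Put
\[
\overline\gamma=\frac1{|\mathcal W|}\sum_{\sigma\in\mathcal W}\sigma\gamma.
\]
Then $\overline\gamma\cdot L=0$ and $\overline\gamma\cdot L^+>0$. Moreover,
$\overline\gamma$ is orthogonal to all the $R_i$ and to all components
of~$\Delta$.

Let $E$ be a $(-1)$-curve on~$Y$. Since $E\cdot R_i\ge0$ for all~$i$, the
class $E$ is antidominant with respect to the negative of the intersection
form. So for every $\sigma\in\mathcal W$ the difference $\sigma E-E$ is a
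nonnegative combination of the~$R_i$, and therefore $\sigma E\cdot\ell\ge0$.
Lemma~\ref{lemma_RR} gives $\sigma E\in\EE$, whence $\gamma\cdot\sigma E\ge0$
by Proposition~\ref{prop_imaginary}. Averaging over~$\sigma$, we get
$\overline\gamma\cdot E\ge0$.

It follows that $\overline\gamma\cdot N\ge0$. Then
$0=\overline\gamma\cdot L\ge\overline\gamma\cdot L^+>0$, a contradiction.
\end{proof}

\section{Remarks on applying the criterion}
\label{sect_remarks}

\subsection{Proofs of the corollaries}
\label{subsec_corollaries}

\begin{proof}[Proof of Corollary~\textup{\ref{crl_polytope}}]
(a) Given a relation, the numbers $m_Da_D/n$ with $D\in\DD_p$ are the
coefficients of a convex combination of the vectors $v_D/m_D$, and these
combinations add up to zero. Conversely, if $0\in Q_X$ then such coefficients
can be chosen rational, and clearing denominators gives a relation.

(b) By~(\ref{eqn_square}) and the Cauchy--Schwarz inequality, the type $\pi$
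of any relation satisfies
\[
\gamma_\pi^2\le n^2\Bigl(-2+\sum_p(1-1/k_p)\Bigr)<0.
\]
So $\pi$ is not imaginary by Proposition~\ref{prop_imaginary}.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{crl_blowup}}]
We may assume that the torus $T$ acts effectively. Take $p\in C$ with a local
parameter~$z$, and take $v\in\Lambda^*$. The functions
$z^{-\langle v,\chi\rangle}f_\chi$ define an equivariant birational map
$X\dashrightarrow\overline T\times C$, where $\overline T$ is a smooth
projective toric variety. The divisor
$D(p,v)=\overline T\times\lbrace p\rbrace$ on this model has $m_D=1$ and
$v_D=v$.

Fix three points $p_1,p_2,p_3\in C$ and a vector $v_0\ne0$. Equivariantly
resolving the graph of finitely many maps of the above kind, we obtain a
smooth projective $X'\to X$ that contains the divisors $D(p_i,\pm v_0)$ for
$i=1,2,3$ and the divisors $D(p,0)$ for all $p\in C$. Put $a_D=1$ for the
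three listed divisors over each~$p_i$, put $a_D=3$ for the divisors $D(p,0)$
over the other points, and put $a_D=0$ otherwise. This is a relation with
$n=3$. Apart from one-part partitions, its type $\pi$ consists of three copies
of $(1,1,1)$, so $d(\pi)=0$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\CC^\times$ act on the first factor of $\PP^1\times\PP^1$. Let $X_{i,j}$
be the blow-up of $i$ points of $\lbrace0\rbrace\times\PP^1$ and $j$ points of
$\lbrace\infty\rbrace\times\PP^1$, all with distinct second coordinates. Then
the tangent bundle of $X_{i,j}$ is big if and only if $\min(i,j)\le1$.

Indeed, take the first coordinate as~$f_\chi$ for a generator $\chi$
of~$\Lambda$. Each special fibre consists of an exceptional curve with
$v_D=\pm1$ and a second curve with $v_D=0$, and all the $m_D$ equal~$1$. So a
relation is given by integers $a_1,\ldots,a_i,b_1,\ldots,b_j$ between $0$ and
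$n$ with $\sum a_k=\sum b_k$. Its type consists of the partitions
$(a_k,n-a_k)$ and $(b_k,n-b_k)$.

If $i,j\ge2$, take $n=2$ and $a_1=a_2=b_1=b_2=1$, the other numbers being
zero; then $d(\pi)=0$. If $j\le1$, put $b=\sum a_k\le n$. Then
$d(\pi)\ge2n-b-(n-b)=n$, so the algorithm stops at step~2. The case $i\le1$ is
symmetric. Note that $0\in Q_X$ for all these surfaces, and
Corollary~\ref{crl_polytope}(b) applies only when $i+j\le3$.
\end{example}

\begin{example}
For $m\ge1$ consider the smooth threefold
\[
X_m=\lbrace x_0y_0^m+x_1y_1^m+x_2y_2^m=0\rbrace\subset\PP^2\times\PP^2.
\]
A two-dimensional torus acts on it, and the three monomials of the equation
define the quotient map to a line~$C$. Choose the $f_\chi$ to be Laurent
monomials of degree zero in $y_0,y_1,y_2$. There are three special points. The
divisors over the $i$th of them are $\lbrace x_i=0\rbrace$ with $m_D=1$ and
$\lbrace y_i=0\rbrace$ with $m_D=m$.

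Setting $a_D=1$ for these six divisors gives a relation with $n=m+1$ and
$d(\pi)=2-m$. Hence the tangent bundle of $X_m$ is not big for $m\ge2$. For
$m=1$ it is big by Corollary~\ref{crl_polytope}(b), in agreement with the fact
that $X_1$ is a flag variety.
\end{example}

\end{document}
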